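\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mut}{Mut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\rk}{rk}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Qcan}{Q_{\mathrm{can}}}
\newcommand{\Qsq}{Q_{\mathrm{sq}}}

\begin{document}

\title[Maximal green sequences and weighted projective lines]{On maximal green sequences for weighted projective lines: a short proof}
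\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Geng proved that the mutation class attached to a weighted projective line $\X$ always contains a quiver with a maximal green sequence, and that it contains a quiver without one exactly when $\X$ is wild. We give a simpler proof, which can be checked entirely by hand. Existence is read off from a four-line table. The wild case follows by summing one recurrence over a period. In the domestic and tubular cases, a finiteness argument replaces the computer search on which the theorem depended.
\end{abstract}

\maketitle

\section{Introduction}

A maximal green sequence, in the sense of Keller \cite{Keller11}, turns all $c$-vectors of a quiver from positive to negative while mutating only at positive ones. Muller \cite{Muller} showed that a mutation can destroy the existence of such a sequence. There are therefore two questions about a mutation class: whether some of its quivers admit a maximal green sequence, and whether all of them do.

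Fu and Geng \cite[Theorem 4.3]{FG} answered both questions for the quivers of cluster-tilting objects over a weighted projective line $\X$. The first answer is always yes, and the second is yes precisely when $\X$ is not wild. Theirs is the only earlier proof known to us. This note reproves the full statement (Theorem \ref{t:main}), and replaces each of the three parts of their argument.

For existence, \cite{FG} runs a long induction on exchange matrices, which uses the duality of $c$- and $g$-vectors, and then a theorem on triangular extensions. We keep their squid quiver and the block of three mutations in their inductive step, but begin the sequence differently. All $c$-vectors are then explicit from the start, and only the definition of mutation is needed.

For wild $\X$, \cite{FG} reduces to five minimal weight types and exhibits for each a mutation sequence that produces one of Muller's forbidden triangles. We use the same obstruction, but reach it for all wild types at once by mutating at sources of a subquiver. The idea of extracting a subadditive function from such a recurrence comes from the work of Assem, Reutenauer and Smith on friezes \cite{ARS}.

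For the remaining $\X$, \cite{FG} shows that the mutation class is finite and quotes Mills \cite{Mills}. His theorem rests on a construction for triangulated surfaces and, for the six affine and elliptic classes of type $E$, on a computer search through thousands of quivers. We use neither his theorem nor the finiteness of the class. Instead we name two torsion classes and show that every chain through them is finite. This part relies on general facts about sheaves and $\tau$-tilting theory, which are stated below, and on a pigeonhole argument borrowed from Agol's bound for slopes on a torus \cite{Agol}.

Section \ref{s:prelim} contains the combinatorial preliminaries. Section \ref{s:wpl} introduces the quivers, deals with the wild case, and prepares the facts on sheaves. The theorem is proved in Section \ref{s:main}. Subsections \ref{ss:sheaves} and \ref{ss:cluster} and Proposition \ref{p:tame} serve only to replace the appeal to \cite{Mills}.

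\subsection*{Conventions}
Quivers are finite and have no loops or $2$-cycles. A negative number of arrows means arrows in the opposite direction, and $[x]_+=\max(x,0)$. The field $K$ is algebraically closed, and $D=\Hom_K(-,K)$.

\section{Preliminaries}\label{s:prelim}

\subsection{Mutation and maximal green sequences}
The mutation $\mu_k$ adds an arrow $i\to j$ for each path $i\to k\to j$, reverses the arrows at $k$, and cancels $2$-cycles. It is an involution, it preserves connectedness, and it commutes with passing to a full subquiver containing $k$. The mutation class of $Q$ is written $\Mut(Q)$.

To frame $Q$, add a frozen vertex $i^*$ and an arrow $i\to i^*$ for each vertex $i$. After any sequence of mutations at non-frozen vertices, the \emph{$c$-vector} $c_k$ has as its $i$-th entry the number of arrows $k\to i^*$. Initially $c_k$ is the unit vector $e_k$. The vertex $k$ is \emph{green} if $c_k\geq 0$ and \emph{red} if $c_k\leq 0$; exactly one of these holds \cite{DWZ}. Mutation at a green vertex $k$ acts by
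\begin{equation}\label{e:c-rule}
c_k\mapsto -c_k,\qquad c_j\mapsto c_j+[\text{number of arrows }j\to k]_+\,c_k\quad (j\neq k).
\end{equation}
A \emph{maximal green sequence} is a sequence of mutations at green vertices after which all non-frozen vertices are red. A quiver has one if and only if its opposite does \cite[Section 2]{BDP}.

\begin{lemma}[{\cite[Theorems 9 and 12]{Muller}}]\label{l:muller}
Suppose that $Q$ has a full subquiver which is an oriented triangle with at least two arrows on each side. Then $Q$ has no maximal green sequence.
\end{lemma}

\subsection{Mutation at sources}\label{ss:sources}
Let $a$ be a vertex of $Q$ such that $\Delta=Q\setminus\{a\}$ is acyclic. List the vertices of $\Delta$ so that all its arrows point forward, and let $\varphi$ be the composite of the mutations in this order. Each vertex is a source of the current $\Delta$ when its turn comes, and $\varphi$ restores $\Delta$. For $m\in\Z$, let $y_v(m)$ be the number of arrows $a\to v$ just before $v$ is mutated on the way from $\varphi^m(Q)$ to $\varphi^{m+1}(Q)$.

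Mutation at $v$ changes the sign of the number of arrows $a\to v$. Mutation at another vertex $w$ increases it by $[y_w]_+$ for each edge between $w$ and $v$. Every $w$ is mutated once between two successive mutations at $v$. Hence
\begin{equation}\label{e:rec}
y_v(m)+y_v(m+1)=\sum_{v\to w}[y_w(m)]_++\sum_{w\to v}[y_w(m+1)]_+,
\end{equation}
where the sums run over arrows of $\Delta$.

The next lemma is a form of the familiar growth of quivers with three vertices (cf.\ \cite{DO}).

\begin{lemma}\label{l:triple}
Let $Q$ be connected, with at least three vertices and with $r\geq 3$ arrows $u\to v$. Then some quiver in $\Mut(Q)$ has no maximal green sequence.
\end{lemma}

\begin{proof}
Choose a third vertex $a$ adjacent to $u$ or $v$, and apply \eqref{e:rec} to the full subquiver on $a,u,v$. The sequence $z_{2m}=y_u(m)$, $z_{2m+1}=y_v(m)$ is not identically zero, and
\[
z_{j-1}+z_{j+1}=r[z_j]_+\qquad (j\in\Z).
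\]
Some term is positive, since otherwise this relation would force all terms to vanish. As $r\geq3$, every positive term has a strictly larger neighbour. Using this twice, we find $j$ with $z_{j-1},z_j\geq 2$. Between the two corresponding mutations, $a,u,v$ span an oriented triangle with $z_j$, $r$ and $z_{j-1}$ arrows on its sides. Now apply Lemma \ref{l:muller}.
\end{proof}

\section{Weighted projective lines and their quivers}\label{s:wpl}

\subsection{The canonical quiver and the squid quiver}
Let $\X$ be a weighted projective line over $K$ with weights $p_1,\dots,p_t\geq1$, where $t\geq 2$ \cite{GL}. Put
\[
p=\operatorname{lcm}(p_1,\dots,p_t),\qquad n=2+\sum_i(p_i-1),\qquad \chi=2-\sum_i\Bigl(1-\frac1{p_i}\Bigr).
\]
Then $\X$ is \emph{domestic}, \emph{tubular} or \emph{wild} according as $\chi>0$, $\chi=0$ or $\chi<0$. Weights $1$ aside, the tubular types are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$.

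Let $\Qcan$ be the quiver of the endomorphism algebra of the canonical tilting sheaf in the cluster category of $\X$. It consists of $t$ paths of lengths $p_1,\dots,p_t$ from a vertex $a$ to a vertex $b$, together with $t-2$ arrows $b\to a$; any $2$-cycles caused by weights $1$ are cancelled. The \emph{squid quiver} $\Qsq$ consists of a double arrow $a\rightrightarrows b$ and, for each $i$ with $p_i\geq2$, the arrows
\[
b\to v_{i,1}\to a,\qquad v_{i,1}\to v_{i,2}\to\dots\to v_{i,p_i-1}.
\]

\begin{lemma}\label{l:squid}
The quiver $\Qsq$ lies in $\Mut(\Qcan)$.
\end{lemma}

\begin{proof}
Consider one path $a=v_0\to v_1\to\dots\to v_{p_i-1}\to b$. By descending induction on $k$, mutation at $v_{p_i-1},\dots,v_k$ replaces it by
\[
v_0\to\dots\to v_{k-1}\to b,\qquad b\to v_k\to v_{k-1},\qquad v_k\to\dots\to v_{p_i-1}.
\]
For $k=1$ this is the $i$-th arm of $\Qsq$ plus one arrow $a\to b$. Once all paths are treated, there are $t-(t-2)=2$ arrows $a\to b$.
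\end{proof}

\subsection{The wild type}

\begin{proposition}\label{p:wild}
If $\X$ is wild, then some quiver in $\Mut(\Qsq)$ has two vertices joined by at least three arrows.
\end{proposition}

\begin{proof}
Suppose not. Apply Subsection \ref{ss:sources} to $\Qsq$ and the star $\Delta=\Qsq\setminus\{a\}$. Only finitely many labelled quivers can occur and $\varphi$ is invertible, so $\varphi^N(\Qsq)=\Qsq$ for some $N\geq1$. Put $f(v)=\sum_{m=0}^{N-1}[y_v(m)]_+$. Summing \eqref{e:rec} over a period gives
\[
2f(v)\geq 2\sum_{m=0}^{N-1}y_v(m)=\sum_{w\text{ adjacent to }v\text{ in }\Delta}f(w).
\]
Thus each sequence $f(b),f(v_{i,1}),\dots,f(v_{i,p_i-1}),0$ is concave, and so $f(v_{i,1})\geq(1-1/p_i)f(b)$. The inequality at $b$ now yields $\chi f(b)\geq 0$. Since $f(b)\geq y_b(0)=2$, this contradicts $\chi<0$.
\end{proof}

\subsection{Exceptional sheaves}\label{ss:sheaves}
We recall some facts from \cite{GL}. The category $\coh\X$ is hereditary and has an autoequivalence $\tau$ with $D\Ext^1_\X(E,F)\cong\Hom_\X(F,\tau E)$. We write
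\[
\langle E,F\rangle=\dim\Hom_\X(E,F)-\dim\Ext^1_\X(E,F)
\]
for the Euler form, which is nondegenerate on $K_0(\coh\X)$. An indecomposable sheaf is either torsion or a vector bundle, and there are no nonzero maps from torsion sheaves to bundles. Its \emph{slope} is $\deg E/\rk E\in\mathbb{Q}\cup\{\infty\}$. If $\chi\geq0$, indecomposable sheaves are semistable, so a nonzero map between them cannot lower the slope.

Every bundle is filtered by line bundles $\cO(\vec x)$, where $\vec x=\sum l_i\vec x_i+l\vec c$ with $0\leq l_i<p_i$, $l\in\Z$ and $p_i\vec x_i=\vec c$. Let $S_{i,k}$, $0\leq k<p_i$, be the simple sheaves at the $i$-th weighted point. Together with $\cO$ they generate $K_0(\coh\X)$, and with a suitable numbering
\begin{equation}\label{e:line}
\langle\cO,\cO(\vec x)\rangle=l+1,\quad \frac{\deg\cO(\vec x)}{p}=l+\sum_i\frac{l_i}{p_i},\quad \langle\cO(\vec x),S_{i,k}\rangle=\delta_{k,l_i}.
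\end{equation}
For a bundle $E$ put $d_{i,k}(E)=\langle E,S_{i,k}\rangle=\dim\Hom_\X(E,S_{i,k})$, so that $\sum_kd_{i,k}(E)=\rk E$ for each $i$. Any two bundles satisfy
\begin{gather}
\Bigl|\langle E,F\rangle-\frac{\rk E\deg F-\rk F\deg E}{p}\Bigr|\leq t\rk E\rk F,\label{e:rr}\\
\langle E,F\rangle+\langle F,E\rangle=\sum_{i,k}d_{i,k}(E)d_{i,k}(F)-(t-2)\rk E\rk F.\label{e:sym}
\end{gather}
Indeed, by additivity and twisting it suffices to take $E=\cO$ and $F=\cO(\vec x)$ and to use \eqref{e:line}. Both sides of \eqref{e:sym} are then $2-\#\{i: l_i\neq0\}$.

An indecomposable sheaf $E$ is \emph{exceptional} if $\Ext^1_\X(E,E)=0$. Such a sheaf has $\langle E,E\rangle=1$ and is determined by its class \cite[Proposition 4.4.1]{Meltzer}. There are finitely many exceptional torsion sheaves, and a torsion sheaf without self-extensions has at most $\sum(p_i-1)=n-2$ distinct indecomposable summands. The following bounds are known; we include the short proof.

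\begin{lemma}\label{l:bounds}
\leavevmode
\begin{enumerate}
\item There are finitely many exceptional bundles of each rank and degree.
\item If $\X$ is domestic, the ranks of exceptional bundles are bounded.
\item If $\X$ is tubular, $E$ is an exceptional bundle, and $\Hom_\X(E,S)=0$ for some exceptional torsion sheaf $S$, then $\rk E\leq p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class of a bundle $E$ is determined by $\langle E,\cO\rangle$ and the numbers $d_{i,k}=d_{i,k}(E)$. These are bounded in terms of $\deg E$ and $r=\rk E$, which gives (1).

For exceptional $E$, formula \eqref{e:sym} reads $\sum d_{i,k}^2=(t-2)r^2+2$. By Cauchy--Schwarz, $\sum_kd_{i,k}^2\geq r^2/p_i$. Hence $\chi r^2\leq2$, which gives (2).

In (3), the socle of $S$ provides a pair $(i,k)$ with $d_{i,k}=0$. For this $i$ the lower bound improves to $r^2/(p_i-1)$, so $r^2\leq 2p_i(p_i-1)$. This forces $r\leq p_i$ unless $p_i=6$ and $r=7$. In that case the type is $(2,3,6)$, and $7$ is split into two, three and five integers. Then $\sum d_{i,k}^2\geq25+17+11>7^2+2$, which is impossible.
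\end{proof}

\subsection{The cluster category}\label{ss:cluster}
The cluster category $\cC$ of $\X$ is a $2$-Calabi--Yau triangulated category with suspension $\Sigma=\tau$. We use its description in \cite[Section 2]{BKL}. Its objects are those of $\coh\X$, and
\[
\Hom_\cC(E,F)=\Hom_\X(E,F)\oplus\Ext^1_\X(E,\tau^{-1}F).
\]
Call the two summands \emph{even} and \emph{odd}. Composition respects parity, and the composite of two odd morphisms is zero. The basic cluster-tilting objects are the basic tilting sheaves, and they have $n$ indecomposable summands.

Let $Q_T$ be the quiver of $\End_\cC(T)$ for such an object $T$, with arrows in the direction of the morphisms. Mutation of $T$ induces mutation of $Q_T$ \cite[Theorem 3.1]{BKL}. So every quiver in $\Mut(\Qcan)$ has the form $Q_T$.

\begin{lemma}\label{l:two-torsion}
If $\X$ is tubular, every quiver in $\Mut(\Qcan)$ is $Q_T$ for some $T$ with at least two indecomposable torsion summands.
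\end{lemma}

\begin{proof}
For the four tubular types, $(p,n)$ is $(2,6)$, $(3,8)$, $(4,9)$ or $(6,10)$. So there is a prime $\ell$ with $p<\ell<n-1$. Write the quiver as $Q_T$. Since $\mathbb{P}^1(\mathbb{F}_\ell)$ has fewer than $n$ points, two summands $E,F$ of $T$ have slopes with the same image under reduction $\mathbb{P}^1(\mathbb{Q})\to\mathbb{P}^1(\mathbb{F}_\ell)$.

The autoequivalences of $\mathcal{D}^b(\coh\X)$ act transitively on slopes, through $\mathrm{PSL}_2(\Z)$ \cite{LM93,LM00}, and they descend to $\cC$ \cite{BKL}. They preserve both $Q_T$ and the congruence of the two slopes. We may therefore assume that $F$ is torsion. Then $\ell$ divides $\rk E$. If $E$ were a bundle, then $\Hom_\X(E,\tau F)=D\Ext^1_\X(F,E)=0$ and Lemma \ref{l:bounds}(3) would give $0<\rk E\leq p<\ell$. So $E$ is torsion too.
\end{proof}

Fix $T=T_1\oplus\dots\oplus T_n$, and put $\Lambda=\End_\cC(T)$ and $H=\Hom_\cC(T,-)$. The functor $H$ induces an equivalence $\cC/(\Sigma T)\simeq\md\Lambda$ \cite{KR}. Let $\cF(U)=\Fac H(U)$ be the class of quotients of finite sums of copies of $H(U)$. By \cite[Theorems 2.7 and 4.1, Corollary 2.34]{AIR}, the map $U\mapsto\cF(U)$ is a bijection from basic cluster-tilting objects to functorially finite torsion classes in $\md\Lambda$, and mutations correspond to the covering relations of this poset.

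If $V$ is a summand of $T$, then $H(V)$ is projective, so $\cF(V)$ also belongs to the poset. Projectivity and Yoneda's lemma give
\begin{equation}\label{e:compare}
\begin{aligned}
\cF(V)\subseteq\cF(U)&\ \Longrightarrow\ V\in\add U,\\
\cF(U)\subseteq\cF(V)&\ \Longrightarrow\ \text{all maps $T\to U$ in $\cC$ factor through $\add V$}.
\end{aligned}
\end{equation}

The following link with green sequences is standard (cf.\ \cite{BY}). We recall why it holds in our setting.

\begin{lemma}\label{l:chain}
If the poset of functorially finite torsion classes in $\md\Lambda$ has a finite maximal chain, then $Q_T$ has a maximal green sequence.
\end{lemma}

\begin{proof}
The chain is a sequence of mutations from $T$ to $\Sigma T$ along which $\cF$ strictly decreases. Let $U=\bigoplus U_k$ be one of its terms. By \cite[Sections 2 and 3]{DK}, there are triangles $T_i\to U'\to U''\to\Sigma T_i$ with $U',U''\in\add U$ having no common summand. Moreover, the differences of multiplicities $[U':U_k]-[U'':U_k]$ change under mutation by the same rule as the numbers of arrows $k\to i^*$ for the framed quiver of $Q_T^{\mathrm{op}}$. They agree with these numbers at $U=T$, so they are the entries of $c_k$.

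Suppose that the next mutation is at $U_k$. Then $H(U_k)\notin\cF(U/U_k)$, because $\cF$ decreases. Every map $T_i\to U_k$ factors through $U'$, so $U_k$ must occur in $U'$ for some $i$. Hence $k$ is green. At $U=\Sigma T$ we have $U'=0$ for all $i$, so all vertices are red. Thus $Q_T^{\mathrm{op}}$, and with it $Q_T$, has a maximal green sequence.
\end{proof}

\section{Existence and non-existence of maximal green sequences}\label{s:main}

We begin with the squid quiver. Let $p_1,\dots,p_s$ be the weights greater than $1$. Rename the vertices $a,b,v_{1,1},\dots,v_{s,1}$ as $-1,0,1,\dots,s$, and call them the \emph{core}. The other vertices form the \emph{tails}.

\begin{proposition}\label{p:existence}
A maximal green sequence for $\Qsq$ is given, from left to right, by
\[
(-1,0),\ (1,0,-1),\ (2,1,0),\ \dots,\ (s,s-1,s-2),
\]
followed by $v_{i,2},\dots,v_{i,p_i-1}$ for each $i$.
\end{proposition}

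\begin{proof}
Put $\alpha=e_{-1}$ and $\beta=e_0$. Say that the core is in \emph{position} $(u,v)$ if $c_u=-\alpha$, $c_v=-\beta$, and its arrows are $u\rightrightarrows v$ and $v\to w\to u$ for all other core vertices $w$. Each of the first two mutations is green and reverses all arrows of the core. They leave it in position $(-1,0)$, with $c_k=e_k+\alpha+\beta$ for $1\leq k\leq s$.

Suppose that the core is in position $(u,v)$ and that $c_k=e_k+\alpha+\beta$. Mutate at $k,v,u$. With $w$ running over the remaining core vertices, rule \eqref{e:c-rule} gives:
\[
\small
\begin{array}{c|l|ccc}
 &\text{arrows of the core}&c_u&c_v&c_k\\ \hline
\text{start}&u\rightrightarrows v,\ \ v\to k\to u,\ \ v\to w\to u&-\alpha&-\beta&e_k+\alpha+\beta\\
\mu_k&u\to v,\ \ u\to k\to v,\ \ v\to w\to u&-\alpha&e_k+\alpha&-e_k-\alpha-\beta\\
\mu_v&v\to k,\ \ v\to u\to k,\ \ k\to w\to v&e_k&-e_k-\alpha&-\beta\\
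\mu_u&v\rightrightarrows k,\ \ k\to u\to v,\ \ k\to w\to v&-e_k&-\alpha&-\beta
\end{array}
\]
The three mutations are green and change no $c_w$. They end in position $(v,k)$ with $u$ red. Taking $(u,v)=(k-2,k-1)$ for $k=1,\dots,s$ therefore turns the whole core red.

The vertex $v_{i,2}$ is joined to the core in the same way as the frozen vertex $i^*$ at the start, and hence throughout these mutations. The other tail vertices are not joined to the core. So no arrow runs from a tail to a green core vertex, and the tails keep their internal arrows and their $c$-vectors. Once the core is red, no arrow runs from the core to a tail. Each of $v_{i,2},\dots,v_{i,p_i-1}$ is then a green source when its turn comes, and mutating it only changes the sign of its own $c$-vector.
\end{proof}

\begin{proposition}\label{p:tame}
If $\X$ is domestic or tubular, then every quiver in $\Mut(\Qcan)$ has a maximal green sequence.
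\end{proposition}

\begin{proof}
Write the quiver as $Q_T$, choosing $T$ as in Lemma \ref{l:two-torsion} if $\X$ is tubular. The algebra $\End_\X(T)$ is triangular \cite[Lemma IV.1.10]{Happel}. So we can number the summands, bundles first, in such a way that $\Hom_\X(T_j,T_i)=0$ for $j>i$. Then $T_1$ and $T_2$ are bundles, and in the tubular case $T_{n-1}$ and $T_n$ are torsion. Put $R=0$ if $\X$ is domestic, and $R=T_{n-1}$ if $\X$ is tubular.

We claim that only finitely many basic cluster-tilting objects $U$ have $\cF(U)$ comparable with both $\cF(R)$ and $\cF(R\oplus T_1)$. Any maximal chain through $\cF(R)\subseteq\cF(R\oplus T_1)$ is then finite, and Lemma \ref{l:chain} applies. Let $E$ be an indecomposable bundle summand of such a $U$. There are finitely many exceptional torsion sheaves, so by Lemma \ref{l:bounds}(1) it is enough to bound the rank and degree of $E$ independently of $U$.

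\smallskip
\noindent\textbf{Step 1:} \emph{The rank is bounded.}
For domestic $\X$ this is Lemma \ref{l:bounds}(2). For tubular $\X$, apply \eqref{e:compare} with $V=R$. If $R\in\add U$, then $\Hom_\X(E,\tau R)=D\Ext^1_\X(R,E)=0$. Otherwise all maps $T_n\to E$ in $\cC$ factor through $\add R$. All maps $T_n\to R$ and $R\to E$ are odd, so $\Hom_\cC(T_n,E)=0$. The odd part of this space is dual to $\Hom_\X(E,\tau^2T_n)$, which therefore vanishes. In both cases $\rk E\leq p$ by Lemma \ref{l:bounds}(3).

\smallskip
\noindent\textbf{Step 2:} \emph{The degree is bounded.}
Apply \eqref{e:compare} with $V=R\oplus T_1$. If $T_1\in\add U$, then $\langle T_1,E\rangle\geq0$ and $\langle E,T_1\rangle\geq0$. By \eqref{e:rr} and Step 1, this bounds $\deg E$ on both sides.

Otherwise all maps $T_2\to E$ in $\cC$ factor through $\add(R\oplus T_1)$. All maps $T_2\to T_1$ and $R\to E$ are odd, so $\Hom_\X(T_2,E)=0$. Thus $\langle T_2,E\rangle\leq0$, and \eqref{e:rr} bounds $\deg E$ from above.

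It remains to find a lower bound in this case. If $\Hom_\X(T_1,E)\neq0$, the slope of $E$ is at least that of $T_1$, and we are done. If $\Hom_\X(T_1,E)=0$, every composite $T_2\to T_1\to E$ has two odd factors and vanishes. All maps $T_2\to E$ then factor through $\add R$, whence
\[
-\langle\tau T_2,E\rangle\leq\dim\Hom_\cC(T_2,E)\leq\dim\Hom_\cC(T_2,R)\cdot\dim\Hom_\cC(R,E).
\]
The last factor equals $\dim\Hom_\X(E,\tau^2R)$, which is at most $\rk E$ times the length of $R$. So \eqref{e:rr} bounds $\deg E$ from below.
\end{proof}

\begin{theorem}[Fu--Geng]\label{t:main}
For every weighted projective line $\X$, the following hold.
\begin{enumerate}
\item Some quiver in $\Mut(\Qcan)$ has a maximal green sequence.
\item The class $\Mut(\Qcan)$ contains a quiver with no maximal green sequence if and only if $\X$ is wild.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{l:squid}, $\Mut(\Qcan)=\Mut(\Qsq)$, so Proposition \ref{p:existence} gives (1). If $\X$ is wild, the quivers in this class are connected and have at least three vertices. Proposition \ref{p:wild} and Lemma \ref{l:triple} then produce one with no maximal green sequence. If $\X$ is not wild, Proposition \ref{p:tame} shows that there is no such quiver.
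\end{proof}

\begin{remark}
The cluster-tilting graph of $\cC$ is connected \cite[Theorem 1.2]{FGgraph}. Hence $\Mut(Q_T)=\Mut(\Qcan)$ for every basic cluster-tilting object $T$, and the theorem holds with any $Q_T$ in place of $\Qcan$.
\end{remark}

\end{document}
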